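# The generalized second law of thermodynamics with Barrow entropy and quantum matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the generalized second law for a cosmological horizon with Barrow entropy, or any other increasing entropy $S_h(A)$, replacing the usual equilibrium fluid by a quantum field and its von Neumann entropy. At leading order in $G$ around de Sitter space, the law holds in all states if and only if $f\equiv4G\,dS_h/dA=1$. For Barrow entropy in general relativity this means $\Delta=0$. For late-time $\Lambda$CDM cosmology with one light scalar field, we compute the asymptotic total entropy in homogeneous Gaussian states. For every $\Delta>0$ it decreases at arbitrarily late times whenever the long-wavelength fluctuations lie below their Bunch-Davies value. We also obtain the exact worst-case violation for any smooth time average. With $N$ excited horizon modes, entropy can be lost at a sustained rate $NH(f-1)^2/(24f)$, and the total loss is unbounded.

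## I. Introduction

Cosmological horizons, like those of black holes, carry a temperature and an entropy [1], and the first law applied to them reproduces the gravitational field equations [2,3]. The generalized second law (GSL) requires that the horizon entropy plus the entropy of the enclosed matter never decrease [4]. It can therefore be used to test proposals for the horizon entropy.

One such proposal is Barrow's fractal horizon [5], with entropy

$$S_B=(A/A_0)^{1+\Delta/2},\qquad 0\le\Delta\le1, \tag{1}$$

where $A_0=4G$ in units $\hbar=k_B=c=1$. Saridakis and Basilakos [6] tested (1) in general relativity, using fluids at the temperature of the apparent horizon. They found that the GSL holds for all $\Delta$ on a $\Lambda$CDM background, but can fail for accelerating power laws if $\Delta$ is large. Later work considered the Friedmann equations generated by (1) [7,8]. Recently Cruz et al. [9] removed the equilibrium assumption and obtained asymptotic bounds on the exponent of $S_h\propto A^k$. In these analyses matter is a classical fluid, and non-phantom evolution leaves room for $\Delta>0$.

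For the Bekenstein-Hawking entropy there is a microscopic treatment. Wall proved the GSL on causal horizons from the monotonicity of relative entropy [10]. Hollands, Wald and Zhang derived a version for apparent horizons [11] from the quantum null energy condition (QNEC) [12,13]. It is also known that the linearized second law constrains the entropy of higher-curvature theories [14], and that nonextensive entropies do not match the Hawking temperature in the first law [15,16].

In this work we use these tools to obtain two new results. The first is the late-time total entropy of a $\Lambda$CDM universe containing a light quantum field, which shows that the GSL can fail there for every $\Delta>0$. The second is the optimal bound on the violation. Neither assumes thermal equilibrium or a phantom fluid, and both hold for an arbitrary increasing entropy function.

## II. Generalized Second Law of Thermodynamics

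We consider the flat metric $ds^2=-dt^2+a^2d\mathbf x^2$ in general relativity, and a smooth increasing horizon entropy $S_h(A)$. It will enter only through

$$f\equiv4G\frac{dS_h}{dA},\qquad f_{\rm Barrow}=\Big(1+\frac\Delta2\Big)\Big(\frac A{A_0}\Big)^{\Delta/2}, \tag{2}$$

with $A=4\pi/H^2$. For $\Delta>0$ and $A\ge A_0$ we have $f>1$.

In terms of $\epsilon=-\dot H/H^2$, the fluid result of [6] reads

$$\dot S_{tot}=\frac{2\pi}{GH}\,\epsilon\,(\epsilon+f-1). \tag{3}$$

If the null energy condition holds, then $\epsilon\ge0$, and (3) can be negative only for $f<1$. The power-law violation of [6] therefore requires a horizon smaller than the Planck area. For larger horizons, (3) places no bound on $\Delta$ in non-phantom evolution.

We now pass to quantum matter. We take the de Sitter end state $a=e^{Ht}$ as background, with a free, minimally coupled scalar field $\phi$. Departures of $\phi$ from the Bunch-Davies state, together with any dust and radiation, perturb the metric at order $G$. As in [10,11], all statements below refer to leading order in $GH^2$ at fixed matter state.

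The horizon lies at $|\mathbf x|=1/(aH)$ and has affine parameter $v=a/H$. Primes on functions denote $d/dv$. We define

$$F(v)=\oint\langle T_{vv}\rangle\,dA,\qquad K(v)=2\pi\int_v^\infty(\tilde v-v)F(\tilde v)\,d\tilde v . \tag{4}$$

We first need the entropy of the interior, for which we use the following facts [10]. The observables inside the cut $v$ are generated by $\partial_v\phi$ on the part of the horizon to its future. Each spherical harmonic of $\partial_v\phi$ is a chiral current of central charge one, and $F$ is the sum of their stress tensors. Finally, $K$ is the expectation value of the vacuum modular Hamiltonian. The vacuum-subtracted von Neumann entropy is thus [17]

$$S_m(v)=K(v)-S_{rel}(v), \tag{5}$$

where $S_{rel}\ge0$ is the entropy relative to the Bunch-Davies state. The subtracted vacuum term is independent of $v$ by de Sitter symmetry.

We turn to the horizon. The linearized Raychaudhuri equation is $\delta A''=-8\pi GF$, and the event horizon settles to the de Sitter one. Hence $\delta A_E=-4GK$. The apparent horizon has [11,18]

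$$\delta A_A=(1-v\partial_v)\,\delta A_E . \tag{6}$$

For homogeneous matter $F=A(\rho+p)/a^2$, and the derivative of (6) is the second Friedmann equation.

The total entropy for the event horizon, measured from its de Sitter value, is then

$$S_E=-fK+S_m=(1-f)K-S_{rel}. \tag{7}$$

For the apparent horizon we follow [11] and use the matter entropy $(1-v\partial_v)S_m$. This gives

$$S_A=(1-v\partial_v)S_E,\qquad S_A'=-vS_E''. \tag{8}$$

This choice is the quantum counterpart of the Gibbs relation used in [6]. In linear response $S_m=K$, and $(1-v\partial_v)K=2\pi E/H$, where $E$ is the enclosed excess energy.

By (8), the GSL on the apparent horizon means that $S_E$ is concave in $v$. A concave function on a half-line with a finite limit at infinity is non-decreasing. Hence a late-time violation on the event horizon implies one on the apparent horizon.

For $\Delta=0$ we have $S_E=-S_{rel}$. This is non-decreasing by monotonicity of relative entropy [10], and concave by the QNEC [12,13], so both laws hold. For $f\neq1$ the term $(1-f)K$ survives, and in quantum theory $K$ can have either sign. What must be determined is whether $S_{rel}$ can compensate for it.

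**The $\Lambda$CDM universe.** Let the field have mass $0<m<3H/2$, and set

$$\nu=\sqrt{9/4-m^2/H^2},\qquad \mu=3/2-\nu\in(0,3/2).$$

The Bunch-Davies modes are $j_k+iy_k$, where

$$(y_k,\,j_k)=\sqrt{\frac{\pi}{4H}}\;a^{-3/2}\,(Y_\nu,\,J_\nu)\Big(\frac k{aH}\Big).$$

Write $(e_1,e_2)=(y_k,j_k)$, and let $W_0$ be the Bunch-Davies two-point function. A centred, homogeneous, isotropic Gaussian state has two-point function $W=W_0+\delta W$, with

$$\delta W=\int\!\frac{d^3k}{(2\pi)^3}\sum_{i,l}\big[M(k)-\mathbb 1\big]_{il}\,e_i(t)\,e_l(\tilde t)\cos\big[\mathbf k\cdot(\mathbf x-\tilde{\mathbf x})\big]. \tag{9}$$

The real symmetric matrix $M$ defines a state when $M>0$ and $\det M\ge1$. We consider all states of the form

$$M=(1-\lambda)\mathbb 1+\lambda M_1,\qquad 0<\lambda<1, \tag{10}$$

where $M_1(k)$ defines a state, is bounded, and equals $\mathbb 1$ for large $k$. These states are Hadamard, since $\delta W$ is smooth. The vacuum admixture $1-\lambda$ may be arbitrarily small.

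Their late-time behavior is governed by the single number

$$q=\int\!\frac{d^3k}{(2\pi)^3}\,b_k^2\,(M_{11}-1),\qquad b_k=\frac{\Gamma(\nu)}{\sqrt{4\pi H}}\Big(\frac{2H}k\Big)^{\nu}. \tag{11}$$

The integral converges because $2\nu<3$, and $\delta\langle\phi^2\rangle\simeq q\,a^{-2\mu}$. Both signs occur. For instance, $M_1={\rm diag}(1/2,2)$ below some wavenumber gives $q<0$.

We denote by $K[C]$ the linear functional obtained from (4) by setting $\langle T_{vv}\rangle=\partial_v\partial_{\tilde v}C$ at coincident points. By a *noise* we mean a kernel $C$ that is a positive superposition of terms $u\otimes u$, with $u$ a real solution and $K[C]<\infty$. Inequalities between kernels mean that the difference is real and positive semidefinite.

Consider the homogeneous solution $u_0=a^{-\mu}$ and the noise $Z=u_0\otimes u_0$. Direct integration gives

$$K[Z]=\kappa\,a^{-2\mu},\qquad \kappa=\frac{\pi A\mu}{1+2\mu}. \tag{12}$$

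The kernel (9) is built from the real solutions $e_i\cos(\mathbf k\cdot\mathbf x)$ and $e_i\sin(\mathbf k\cdot\mathbf x)$. On the horizon $\mathbf k\cdot\mathbf x=O(k/aH)$. The small-argument Bessel expansions then show that $y_k\cos(\mathbf k\cdot\mathbf x)=b_k(-u_0+r)$, while the other three solutions have the form $b_kr$. Each remainder obeys

$$v\,\partial_vr=O(a^{-\mu-s}),\qquad s=\min(1,2\nu),$$

uniformly for bounded $k$. Thus $K[r\otimes r]=O(a^{-2\mu-2s})$.

We bound the cross terms by $\pm(u\otimes r+r\otimes u)\le\eta\,u\otimes u+\eta^{-1}r\otimes r$. It follows that for every $\eta>0$ there is a noise $R$ such that

$$(q-\eta)Z-R\le\delta W\le(q+\eta)Z+R,\qquad K[R]=O(a^{-2\mu-2s}). \tag{13}$$

In particular,

$$K=\kappa q\,a^{-2\mu}+o(a^{-2\mu}). \tag{14}$$

The entropy requires more work. The state (10) is a finite deformation of the vacuum, so the first law of entanglement cannot simply be assumed. Let $S[W]$ denote $S_m$ at a fixed cut in the Gaussian state $W$. We will use three properties:

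* (a) If $W\ge\widetilde W$, then $S[W]\ge S[\widetilde W]$.
* (b) If $W=(1-\lambda)W_0+\lambda W_1$, with $W_1$ a state and $0\le\lambda<1$, then $S[W]\ge S[W+C]-K[C]/(1-\lambda)$ for every noise $C$.
* (c) For every noise $C$, $S[W_0+xC]/x\to K[C]$ as $x\downarrow0$.

To prove them, choose an increasing sequence of subsystems, each with finitely many canonical pairs, that exhausts the algebra of the cut. On the $n$-th subsystem the states are density matrices. The vacuum $\rho_0$ is faithful by the Reeh-Schlieder property, and $-\ln\rho_0$ is quadratic. The ordinary entropy difference from the vacuum is therefore $S_n=K_n[\delta W]-S_{rel,n}$, with $K_n$ linear.

Relative entropies on these subsystems increase to their field-theoretic values [19]. The vacuum displaced by a solution $u$ has relative entropy $K_n[u\otimes u]$ on the subsystem, and $K[u\otimes u]$ in the full algebra [20,21]. By monotone convergence, $K_n[C]\uparrow K[C]$ for every noise. All our $\delta W$ are differences of two noises, so $S_n\to S$. It suffices to argue at finite $n$.

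Adding $C$ to $W$ replaces $\rho$ by an average $\bar\rho$ of randomly displaced states $\rho^u$, where the displacement is Gaussian with covariance $C$. Displacements preserve entropy, so

$$S_n[W+C]-S_n[W]=\big\langle S_{rel}(\rho^u\|\bar\rho)\big\rangle_u\le\big\langle S_{rel}(\rho^u\|\rho)\big\rangle_u . \tag{15}$$

The two averages differ by $S_{rel}(\bar\rho\|\rho)\ge0$. The equality in (15) holds for any positive semidefinite $C$, and it proves (a).

For (b) we adapt the beam-splitter argument of König and Smith [22]. The state $\rho$ is the output of a beam splitter of transmissivity $1-\lambda$ with inputs $\rho_0$ and $\rho_1$. The state $\rho^u$ is the output when $\rho_0$ is first displaced by $u/\sqrt{1-\lambda}$. Monotonicity of relative entropy gives

$$S_{rel}(\rho^u\|\rho)\le K_n[u\otimes u]/(1-\lambda),$$

and averaging over $u$ proves (b).

For (c), the upper bound $S[W_0+xC]\le xK[C]$ follows from (5). The equality in (15) shows that $S_n[W_0+xC]$ increases with $n$. Since $\rho_0$ is faithful,

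$$S[W_0+xC]\ge S_n[W_0+xC]=xK_n[C]+O(x^2).$$

Letting $x\to0$ and then $n\to\infty$ proves (c).

We can now find $S_m$. The upper bound $S_m\le K$ is immediate. For the lower bound there are two cases.

Suppose $q>0$, and take $\eta<q$. By (13), $W+R\ge W_0+(q-\eta)Z$. Properties (a) and (b) give

$$S[W]\ge S[W_0+(q-\eta)Z]-\frac{K[R]}{1-\lambda}.$$

A de Sitter dilatation maps the cut to $a=1$ and replaces $Z$ by $a^{-2\mu}Z$. Property (c) then yields $\liminf a^{2\mu}S_m\ge\kappa(q-\eta)$.

Suppose instead $q\le0$. We compare $W$ with a state that has nearly the same deficit, spread thinly over many modes. Fix any $\tilde\lambda\in(0,1)$. Let $\widetilde W$ be the state (10) with parameter $\tilde\lambda$ and with $\widetilde M_1={\rm diag}(1/2,2)$ for $k<\tilde k$, and $\widetilde M_1=\mathbb 1$ otherwise. Since $\int_{k<\tilde k}b_k^2\,d^3k$ takes every positive value, we can choose $\tilde k$ so that $\tilde q=q-2\eta$. Applying (13) to both states gives

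$$\delta\widetilde W\le(q-\eta)Z+\widetilde R\le\delta W+R+\widetilde R .$$

By (a) and (b),

$$S[W]\ge S[\widetilde W]-\frac{K[R+\widetilde R]}{1-\lambda}. \tag{16}$$

Now $\delta\widetilde W=C_j-C_y$, where the noises $C_j$ and $C_y$ are the $j_k$ and $y_k$ parts of (9). Thus $\widetilde W+C_y\ge W_0$. Using (a) and (b) once more,

$$S[\widetilde W]\ge-\frac{K[C_y]}{1-\tilde\lambda}=\frac{\kappa\tilde q}{1-\tilde\lambda}\,a^{-2\mu}+o(a^{-2\mu}). \tag{17}$$

Hence $\liminf a^{2\mu}S_m\ge\kappa(q-2\eta)/(1-\tilde\lambda)$.

Letting $\eta$ and $\tilde\lambda$ tend to zero, we obtain in both cases

$$S_m=\kappa q\,a^{-2\mu}+o(a^{-2\mu}). \tag{18}$$

Dust and radiation add $O(a^{-3})$ and $O(a^{-4})$ to $K$. Their comoving entropy is conserved, so the enclosed part is $O(a^{-3})$. These terms are negligible because $2\mu<3$. Inserting (14) and (18) into (7), we arrive at the following statement.

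**Result 1.** *In late-time $\Lambda$CDM cosmology with a scalar field of mass $0<m<3H/2$, every state (10) has*

$$S_E=(1-f)\,\frac{\pi A\mu}{1+2\mu}\,q\,a^{-2\mu}+o(a^{-2\mu}). \tag{19}$$

*If $(1-f)q>0$, the total entropy approaches its final value from above. The GSL then fails at arbitrarily late times on both the event and the apparent horizon. For Barrow entropy this happens for every $\Delta>0$ and every state (10) with $q<0$.*

The mechanism is simple. When $q<0$, the variance of $\phi$ grows towards its Bunch-Davies value, as in stochastic inflation [23]. The potential energy rises and the horizon shrinks, although the field has an ordinary kinetic term (see [24] for a related effect). By (18), the matter gains just enough entropy, at leading order, to balance the Bekenstein-Hawking loss. A Barrow horizon loses $f$ times as much.

The violation does not depend on the prescription (8). If the unmodified $S_m$ is added to the apparent-horizon entropy, the factor $1-f$ in (19) becomes $1-f(1+2\mu)$, and the law again fails for $q<0$. That version, however, fails already for $\Delta=0$, in agreement with [25].

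**The size of the violation.** We now allow any mass and drop homogeneity and Gaussianity. We consider all states in which only the harmonics $\ell\le L$ are excited, so that the central charge is $N=(L+1)^2$. We assume that they are regular: the null energy is finite, $F$ is continuous, (4) converges absolutely, and $S_m$ is twice continuously differentiable.

Wall showed that

$$\mathcal L=2\pi F-S_m''-\frac6N\,S_m'^{\,2} \tag{20}$$

transforms with weight two under reparametrizations of $v$ [25]. At any given point a reparametrization can set $S_m'=0$, and there $\mathcal L\ge0$ is the QNEC [12,13]. Hence $\mathcal L\ge0$ everywhere.

We also need the states obtained by acting on the vacuum of all $N$ currents with the same compactly supported diffeomorphism $\psi$. They are spherically symmetric, and with $\sigma=\ln\psi'$ they have [25,26]

$$S_m=-\frac N{12}\,\sigma,\qquad \mathcal L=0. \tag{21}$$

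Let $w(t)\ge0$ be a smooth weight of compact support, and define

$$g_A=v\,w,\qquad g_E=\int_0^vw\,d\tilde v .$$

Using (7), (8) and $K''=2\pi F$, one integration by parts gives, for $X=A$ or $E$ and $g=g_X$,

$$\int w\,\dot S_X\,dt=\int\big(2\pi f\,gF+g'S_m'\big)\,dv. \tag{22}$$

We eliminate $F$ by (20) and integrate $gS_m''$ by parts. The boundary term at infinity vanishes. Indeed $K'\to0$, and $S_{rel}'\to0$ because $S_{rel}$ is convex, non-increasing and non-negative. Completing the square, we find

$$\int w\,\dot S_X\,dt=\int fg\left[\mathcal L+\frac6N\Big(S_m'-\frac{N(f-1)}{12f}\frac{g'}g\Big)^2\right]dv-\frac{N(f-1)^2}{24f}\int\frac{g'^2}g\,dv. \tag{23}$$

Points with $g=0$ have $g'=0$ and do not contribute. The last integral is finite, since $g'^2\le2g\sup|g''|$ for a smooth non-negative $g$.

The first integral in (23) is non-negative, and it can be made arbitrarily small. For $\eta>0$ choose

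$$\sigma=\frac{1-f}f\,\ln\frac{g+\eta}{g(\infty)+\eta}, \tag{24}$$

with $\psi(v)=v$ at large $v$. To the past of the support of $w$, we complete $\psi$ to a compactly supported diffeomorphism of the full horizon generator. This does not affect later cuts. By (21), the first integral in (23) becomes

$$\frac{N(f-1)^2}{24f}\int\frac{g'^2}g\,\frac{\eta^2}{(g+\eta)^2}\,dv,$$

which tends to zero with $\eta$ by dominated convergence. We have thus shown the following.

**Result 2.** *For every $f>0$, every weight $w$, and either horizon,*

$$\inf_{\rm states}\int w\,\dot S_X\,dt=-\frac N{24}\,\frac{(f-1)^2}f\int\frac{g_X'^{\,2}}{g_X}\,dv. \tag{25}$$

*For the apparent horizon, substituting $v=e^{Ht}/H$ gives*

$$\inf_{\rm states}\int w\,\dot S_A\,dt=-\frac N{24}\,\frac{(f-1)^2}f\int\Big(Hw+\frac{\dot w^2}{Hw}\Big)dt. \tag{26}$$

*The GSL therefore holds in all regular states if and only if $f=1$. For $f\neq1$ it fails within every time interval in some state.*

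At $f=1$, Eq. (25) is the usual GSL. Dividing by $f$ and letting $f\to\infty$ gives the optimal quantum energy inequality of Flanagan [27], in the chiral form of [28]. The bound (25) interpolates between the two.

For a long plateau $w=1$, Eq. (26) gives the largest sustained rate of entropy loss, $NH(f-1)^2/(24f)$. On the plateau the extremal states approach $\psi'\propto v^{1/f-1}$. This is a thermal flux at temperature $H/(2\pi f)$, which is the temperature that the first law would assign to $S_h$. The mismatch noted in [15,16] thus identifies the worst possible state. The same currents describe the two polarizations of the Maxwell field on the horizon [10], so this violation needs no new light particle.

Suppose that $w$ has a single peak of height one. Then $\int w\,\dot S_A\,dt$ is an average of differences $S_A(t_2)-S_A(t_1)$ with $t_1<t_2$. The integral on the right of (26) is at least $2\int|\dot w|\,dt=4$, and it grows without bound as the plateau is lengthened. The entropy drop is therefore unbounded for $f\ne1$, even with $N=1$.

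To illustrate the magnitude, our horizon has $A/A_0\sim10^{122}$. Hence $\ln f\ge140\,\Delta$, while $(f-1)^2/f\ge(\ln f)^2$. Some state then loses more than $3\times10^3N\Delta^2$ units of entropy. If one tolerated violations of up to one unit among states with $\ell\le L$, one would still need

$$\Delta<\frac{0.02}{L+1}. \tag{27}$$

For $L=10^{10}$, where $NGH^2\sim10^{-102}$, this gives $\Delta<2\times10^{-12}$. For comparison, black-hole fragmentation gives a bound of order $10^{-3}$ under different assumptions [29].

We end this section with modified dynamics. Let the Friedmann equation be $\Phi(H^2)=8\pi G\rho/3$, with $\Phi_H\equiv d\Phi/d(H^2)>0$ and minimally coupled, conserved matter. Then $\Phi_H\dot H=-4\pi G(\rho+p)$. For homogeneous states, the only change in our derivation is $G\to G/\Phi_H$ in the Raychaudhuri equation and in the definition of $f$. Since $q$ takes both signs, Result 1 shows that the GSL requires

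$$\frac{d\Phi}{d(H^2)}=4G\,\frac{dS_h}{dA} \tag{28}$$

at the de Sitter point. This is the relation that [7–9] obtain by imposing the first law. Those cosmologies are therefore not excluded. Rather, their defining relation is forced by the second law.

## III. Conclusions

We studied the generalized second law with Barrow entropy, using the von Neumann entropy of a quantum field in place of a fluid at the horizon temperature. The fluid analysis of [6] allows all $\Delta$ in $\Lambda$CDM cosmology and excludes only large $\Delta$ in special evolutions. With quantum matter in general relativity, the law holds in all states only for $\Delta=0$. It fails for every $\Delta>0$ in a $\Lambda$CDM universe with one light scalar field whose long-wavelength variance lies below the Bunch-Davies value. The worst possible violation is given exactly by (25). Both results apply equally to Tsallis, Rényi, Kaniadakis or any other increasing function of the area.

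The analysis is restricted to leading order in $GH^2$ around de Sitter space. It does not test corrections with $f-1=O(GH^2)$, such as logarithmic ones. It also allows a deformed entropy when gravity is modified according to (28). Whether that condition suffices for the second law with quantum matter far from de Sitter space remains open.
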